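# Gaussian fluctuations for branching processes and delayed urns without spectral assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a central limit theorem for irreducible supercritical non-lattice multitype Crump–Mode–Jagers processes with no assumption on the characteristic roots or on the smoothness of the intensity measure. The roots may be infinite in number and may accumulate at the critical line. After the martingale terms of the large roots are subtracted, the remainder is asymptotically mixed normal outside a set of times that has measure $O(\log^6t)$ in $[0,t]$. An example shows that exceptional times do occur. For urns with delayed replacement, which interpolate between Pólya's urn and the two urn model, we obtain a central limit theorem along all numbers of draws $n$. The variance can be of order $n(\log n)^\gamma$ for any $\gamma\in(0,1/2)$, so the classical trichotomy does not extend to these models.

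## 1 Introduction

**A brief overview of fluctuations in urns and branching processes.** An irreducible Pólya urn has three regimes, according to whether the real part of its second eigenvalue is smaller than, equal to, or larger than half of the first [2, 6]. The fluctuations are, respectively, Gaussian with variance of order $n$, Gaussian with an additional integer power of $\log n$ in the variance, or governed by martingale limits. Kolesko and Sava-Huss [13] studied the model in which replacements wait in a second urn until the first is empty. They found the same three regimes, with the threshold moved to the square root of the dominant eigenvalue.

Both results concern Crump–Mode–Jagers (CMJ) processes, whose law of large numbers is due to Nerman [14]. Let $\mu$ be the matrix of intensity measures, $\hat\mu$ its Laplace transform and $\alpha$ the Malthusian parameter. The fluctuations depend on the position of the zeros of
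$$D(z)=\det(I-\hat\mu(z))$$
relative to the *critical line* $\operatorname{Re}z=\alpha/2$.

Central limit theorems were proved for fragmentation trees in [8], for lattice processes in [7, 12], and for single-type processes by Iksanov, Kolesko and Meiners [4]. In the non-lattice case the main theorem of [4] assumes that $\mu$ has a density, and removing this assumption is among the problems proposed there. The recent multitype theorem of Kolesko, Kołodziejska and Meiners [10] assumes that $D$ has finitely many zeros in $\operatorname{Re}z\ge\alpha/2$. It also rests on an expansion of the mean over these zeros with error $O(e^{\alpha t/2}/t^2)$; see [11].

These hypotheses exclude very simple models. If births occur at finitely many ages and the process is non-lattice, then $D$ is almost periodic and infinitely many zeros approach $\operatorname{Re}z=\alpha$. A mixture of Pólya's rule with the two urn rule can have infinitely many zeros approaching the critical line itself.

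**The model and the contribution.** The types are $[J]=\{1,\dots,J\}$. An individual of type $i$ has a life $(\xi^{i1},\dots,\xi^{iJ},\varphi^i)$. The point process $\xi^{ij}$ on $[0,\infty)$ gives its ages at the births of its children of type $j$. The characteristic $\varphi^i$ is a real right-continuous random function vanishing on $(-\infty,0)$. Each individual receives an independent life of its type. We write $i(u)$, $S(u)$ and $|u|$ for the type, birth time and generation of $u$, and set
$$Z_t=\sum_u\varphi_u(t-S(u)).$$
Under $\mathbb P_i$ the ancestor has type $i$, and $\mathbb P=\mathbb P_{i_0}$. Put $\mu=(\mathbb E\xi^{ij})_{i,j}$, $f=(\mathbb E\varphi^i)_i$ and $m(t)=(\mathbb E_iZ_t)_i$.

**Assumptions.**

- **(A1)** For some $\alpha>0$, the matrix $\hat\mu(\alpha)$ is irreducible with spectral radius $1$.
- **(A2)** $\mu$ is non-lattice: $\sum_{n\ge1}(\mu^{*n})_{11}$ is not concentrated on any set $d\mathbb Z$.
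- **(A3)** For some $\vartheta\in(0,\alpha/2)$ and $p\in(2,3]$, the variables $Y^i=1+\sum_j\hat\xi^{ij}(\vartheta)+\sup_te^{-\vartheta t}|\varphi^i(t)|$ are in $L^p$. Moreover, $f$ has locally bounded variation and $\int e^{-\vartheta t}|df(t)|<\infty$.
- **(A4)** $\operatorname{Var}Z_t>0$ for some $t$.

We call $\mu$ *spread out* if the measure in (A2) has a nonzero absolutely continuous part. Let $l$ and $r$ be positive left and right eigenvectors of $\hat\mu(\alpha)$ with $r_{i_0}=1$ and $lr=1$, and let $\beta=-l\hat\mu'(\alpha)r$. Put $w_u=r_{i(u)}e^{-\alpha S(u)}$, and let $W$ be the limit of the martingale $W_k=\sum_{|u|=k}w_u$.

Fix $\vartheta<\vartheta_1<\vartheta_2<\alpha/2$, and call the zeros of $D$ in $\operatorname{Re}z\ge\vartheta_1$ the *roots*. The function $\hat m=(I-\hat\mu)^{-1}\hat f$ is meromorphic in $\operatorname{Re}z>\vartheta$. For a root $\lambda$ with $\operatorname{Re}\lambda>\alpha/2$, define
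$$h_\lambda(t)=\operatorname*{Res}_{z=\lambda}e^{zt}\hat m(z),\qquad H_\lambda(t)=\lim_{k\to\infty}\sum_{|u|=k}\big(h_\lambda(t-S(u))\big)_{i(u)}.$$
The martingale limit $H_\lambda(t)$ is $e^{\lambda t}$ times a random polynomial. In particular, $H_\alpha(t)=\beta^{-1}l\hat f(\alpha)We^{\alpha t}$.

By Lemma 2.1, there is $N$ such that each horizontal strip of height $2$ contains at most $N$ roots. For large $T$, link two roots if their distance is less than $1/(2NT)$, and call the connected components *clusters*. Let $\Lambda_T(a)$ be the union of the clusters containing a root with $\operatorname{Re}\lambda\ge a$ and $|\operatorname{Im}\lambda|\le e^{T^2}$.

The set $\Lambda_T=\Lambda_T(\alpha/2+1/T)$ is finite, is closed under conjugation, and lies to the right of the critical line. Every root to the right of that line belongs to $\Lambda_T$ for all large $T$. Set
$$R^T_t=Z_t-\mathbb EZ_t-\sum_{\lambda\in\Lambda_T}\big(H_\lambda(t)-\mathbb EH_\lambda(t)\big).$$
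In the first two theorems, $R_t=R_t^T$ with $T=2^{\lfloor\log_2t\rfloor}$, and $\mathcal N$ is a standard normal variable independent of the process.

**Theorem 1.1.** *Assume (A1)–(A4). There are $K<\infty$ and a set $E\subset[0,\infty)$ with $\operatorname{Leb}(E\cap[0,t])=O(\log^6t)$ such that, as $t\to\infty$ outside $E$, we have $t^{-K}\le e^{-\alpha t}\operatorname{Var}R_t\le t^K$ and*
$$\frac{R_t}{\sqrt{\operatorname{Var}R_t}}\longrightarrow\sqrt W\,\mathcal N\qquad\text{stably}.\tag{1.1}$$

Call a set $E$ *thin* if $\operatorname{Leb}(E\cap[t,t+1])\to0$ as $t\to\infty$.

**Theorem 1.2.** *Assume (A1)–(A4).*

*i) If $\mu$ is spread out, then outside a thin set (1.1) holds and $\operatorname{Var}R_t\sim e^{\alpha t}V(t)$, with $V$ given by (2.6).*

*ii) If the roots stay at positive distance from the critical line, then outside a thin set (1.1) holds and $\operatorname{Var}R_t\sim\sigma_\infty^2e^{\alpha t}$, where*
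$$\sigma_\infty^2=\frac1{2\pi\beta}\sum_il_i\int_{\operatorname{Re}z=\alpha/2}\operatorname{Var}\Big[\hat\varphi^i(z)+\sum_j\hat\xi^{ij}(z)\hat m_j(z)\Big]\,|dz|\in(0,\infty).$$

*iii) There is a spread-out process satisfying (A1)–(A4), with no pole of $\hat m$ in $\operatorname{Re}z\ge\alpha/2$, for which (1.1) fails along some sequence $t_n\to\infty$.*

We next describe the *delayed urn*. A drawn ball of colour $i$ is removed and produces $L^{(i,j)}$ balls of colour $j$, $j\in[J]$. Each ball also carries a copy of a pair $(\zeta,X)$ with $0<\zeta\le X<\infty$, independent of its replacements. A ball entering the urn at time $s$ is drawn at time $s+\zeta$, and its replacements enter at time $s+X$. The urn starts with one ball.

If $\zeta=X$ is exponential, this is Pólya's urn. If $X=1$ and $\zeta$ is uniform on $(0,1)$, it is the two urn model.

Let $G$ be the law of $X$, let $\tau_n$ be the time of the $n$th draw, and let $B_j(n)$ be the number of balls of colour $j$ produced by the first $n$ draws. Put $A=(a_{ij})$ with $a_{ij}=\mathbb EL^{(j,i)}$. We assume:

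- **(U1)** $A$ is irreducible with spectral radius $\rho>1$, and all $L^{(i,j)}$ have a finite moment of some order greater than $2$.
- **(U2)** $G$ has a nonzero absolutely continuous part, and $\zeta$ has a Hölder continuous distribution function.

Let $A\mathrm u=\rho\mathrm u$ with $\sum_j\mathrm u_j=1$, define $\alpha$ by $\rho\hat G(\alpha)=1$, and let $\mathcal S$ be the survival event. In the next theorem, $H_\lambda$ refers to the embedding in Section 3.

**Theorem 1.3.** *Assume (U1) and (U2). Fix $j$, and exclude the trivial case in which $L^{(i,j)}=\rho\mathrm u_j$ almost surely for every $i$.*

*i) There are constants $c,K>0$ and numbers $s_n>0$, with $c\le s_n^2\le(\log n)^K$ for large $n$, such that, with $T=(\log n)/(2\alpha)$ and conditionally on $\mathcal S$,*
$$\frac{B_j(n)-\rho\mathrm u_jn-\sum_{\lambda\in\Lambda_T}H_\lambda(\tau_n)}{s_n\sqrt n}\xrightarrow{\ d\ }\mathcal N(0,1)\qquad\text{as }n\to\infty.$$

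*ii) If $\rho'\hat G(z)\ne1$ for all $\operatorname{Re}z>\alpha/2$ and all eigenvalues $\rho'\neq\rho$ of $A$, then the sum over $\Lambda_T$ vanishes.*

*iii) For every $\gamma\in(0,1/2)$ there is a two-colour urn, satisfying the condition in ii) even for $\operatorname{Re}z\ge\alpha/2$, for which $s_n^2\asymp(\log n)^\gamma$.*

For exponential $G$, the condition in ii) is the classical one for the replacement matrix $L-I$. For $G=\delta_1$, the lattice case treated in [13] and not covered by (U2), it reads $|\rho'|\le\sqrt\rho$.

Where the theorems of [4, 10] apply, they need only second moments and have no exceptional times, so they are not special cases of Theorem 1.1. We do not know whether the exceptional set can be taken thin for every non-lattice $\mu$.

The proof replaces the asymptotic expansion of the mean by a polynomial bound on its remainder, valid for every $\mu$. Such a bound is enough for the following reason. If the first generations carried a fixed share of the variance over a long stretch of time, the normalized variance would grow exponentially.

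Several ingredients have precedents. The reduction to centered characteristics follows [4, 5], and the embedding of the urn follows [2, 13]. Grouping nearby roots is familiar from neutral delay equations [15]. The logarithmic argument in Lemma 4.4 is in the spirit of entropy proofs of the Liouville property [9].

**Structure of the paper.** Section 2 collects facts about roots and centered characteristics. Section 3 embeds the urn into a CMJ process, and Section 4 proves the limit theorems. Appendix A contains the examples for parts iii) of Theorems 1.2 and 1.3. Appendix B proves a moment estimate.

## 2 Preliminaries

The letters $c,C$ denote positive constants that do not depend on $T$, and $T$ is always large. For a function $y$ we write
$$\tilde y(t)=e^{-\alpha t/2}y(t),\qquad\|y\|_s^2=\int_{-\infty}^s|\tilde y(t)|^2dt.$$
The $\sigma$-field $\mathcal F_k$ is generated by the lives in generations $0,\dots,k-1$.

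**The associated random walk.** Let $(I_k,S_k)$ be the Markov random walk with $S_0=0$ and
$$\mathbb P_i(I_1=j,S_1\in dx)=r_i^{-1}r_je^{-\alpha x}\mu^{ij}(dx).$$
By induction, for $F\ge0$,
$$\mathbb E_i\sum_{|u|=k}w_uF(i(u),S(u))=r_i\,\mathbb E_iF(I_k,S_k).\tag{2.1}$$
The chain $(I_k)$ has stationary law $\pi_i=l_ir_i$, and $\mathbb E_\pi S_1=\beta$. For $\sigma>\alpha$, the spectral radius of $\hat\mu(\sigma)$ is less than $1$, so
$$\mathbb E_i\sum_{|u|=k}e^{-\sigma S(u)}\le C_\sigma e^{-c_\sigma k}.\tag{2.2}$$

The measure $U_{ij}=\sum_{k\ge0}\mathbb P_i(I_k=j,S_k\in\cdot)$ is a delayed renewal measure. Its increments are non-arithmetic with mean $\beta/\pi_j$. We use three facts from renewal theory [1].

- The masses $U_{ij}([x,x+1])$ are bounded.
- For a bounded interval $I$, we have $U_{ij}(x+I)\to\operatorname{Leb}(I)\pi_j/\beta$ as $x\to\infty$ (Blackwell's theorem).
- If $\mu$ is spread out, then $U_{ij}$ is the sum of a finite measure and a measure with a bounded density tending to $\pi_j/\beta$ (Stone's theorem [16]).

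**The roots.**

**Lemma 2.1.** *There is $N$ such that every horizontal strip of height $2$ contains at most $N$ roots, counted with multiplicity. If $d(z)$ is the distance from $z$ to the set of roots, then*
$$|D(z)|\ge c\min(1,d(z))^N\qquad\text{for }\operatorname{Re}z\ge\vartheta_2.$$

*Proof.* The function $D$ is bounded in $\operatorname{Re}z>\vartheta$. The spectral radius of $\hat\mu(z)$ is at most that of $\hat\mu(\operatorname{Re}z)$. Hence $D\ne0$ for $\operatorname{Re}z>\alpha$, and $|D|\ge c$ for $\operatorname{Re}z\ge\alpha+1$. The translates $D(\cdot+\mathrm iy)$ therefore form a normal family, none of whose limits vanishes identically. Hurwitz's theorem gives the first claim.

Suppose the second claim fails along $z_n=x_n+\mathrm iy_n$. We may assume that $x_n\to x\in[\vartheta_2,\alpha+1]$ and $D(\cdot+\mathrm iy_n)\to D_\infty$. Take a small disc around $x$, contained in $\operatorname{Re}z>\vartheta_1$, on whose boundary $D_\infty\ne0$. In this disc write $D(\cdot+\mathrm iy_n)=P_nE_n$, where $E_n$ has no zeros and $P_n$ is monic, of degree at most $N$, with all its zeros in the disc.

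For large $n$ we have $|E_n|\ge c$ on the boundary, and hence inside by the minimum principle. Thus $|D(z_n)|\ge c|P_n(x_n)|\ge c\min(1,d(z_n))^N$, a contradiction. ∎

It follows that a cluster has at most $N$ elements and diameter at most $(N-1)/(2NT)$.

### 2.1 Branching processes counted with a centered characteristic

A *centered characteristic* is a family of random functions $\chi^i$ on $\mathbb R$, determined by the life of an individual of type $i$, with $\mathbb E\chi^i(s)=0$. We also require that, for some $\sigma>\alpha/2$, the function $e^{-2\sigma s}\mathbb E|\chi^i(s)|^2$ is bounded on each half-line $(-\infty,t]$.

The terms of $Z^\chi_t=\sum_u\chi_u(t-S(u))$ are orthogonal, and the series converges in $L^2$ by (2.2). By (2.1),
$$\mathbb E_i|\tilde Z_t^\chi|^2=r_ib_i(t),\qquad b_i(t)=\sum_{k\ge0}\mathbb E_iv_{I_k}(t-S_k)=\sum_jU_{ij}*v_j(t),\tag{2.3}$$
where $v_j(t)=\mathbb E|\tilde\chi^j(t)|^2/r_j$. In particular,
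$$\int_{s-1}^s\mathbb E_i|\tilde Z^\chi_t|^2dt\le C\sum_j\mathbb E\|\chi^j\|_s^2.\tag{2.4}$$

Write $\xi^\circ=\xi-\mu$, and read convolutions as matrix products. Since $\hat\mu\hat m=\hat m-\hat f$ and $\hat f$ is holomorphic, we have $\mu*h_\lambda=h_\lambda$. Telescoping over generations shows that the limit defining $H_\lambda$ exists in $L^2$, and that under $\mathbb P_i$
$$H_\lambda(t)=(h_\lambda(t))_i+Z_t^{\xi^\circ*h_\lambda}.$$
The same argument for $t\mapsto re^{\alpha t}$ gives $\mathbb E_i(W-W_k)^2\le Ce^{-ck}$.

Similarly, $m=f+\mu*m$ gives
$$\sum_{|u|<k}\varphi_u(t-S(u))+\sum_{|u|=k}m_{i(u)}(t-S(u))=m_i(t)+\sum_{|u|<k}(\varphi-f+\xi^\circ*m)_u(t-S(u)).$$
By (2.2), $m(t)=O(e^{\sigma t})$ for every $\sigma>\alpha$, and the second sum on the left tends to $0$ in $L^1$. Therefore
$$R^T_t=Z^\chi_t,\qquad\chi=\varphi-f+\xi^\circ*g,\qquad g=m-\sum_{\lambda\in\Lambda_T}h_\lambda.\tag{2.5}$$
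From now on, $\chi$, $g$, $v_i$ and $b_i$ refer to (2.5), and we suppress the dependence on $T$. We put $b=b_{i_0}$, so that $\operatorname{Var}R_t=e^{\alpha t}b(t)$, and
$$V(s)=\frac1\beta\sum_i\pi_i\int_{-\infty}^sv_i(t)\,dt=\frac1\beta\sum_il_i\,\mathbb E\|\chi^i\|_s^2.\tag{2.6}$$

## 3 The embedding of the delayed urn into the branching process

Regard a ball as an individual born when it enters the urn. For the fixed colour $j$, take
$$\xi^{ii'}=L^{(i,i')}\delta_X,\qquad\varphi^i(t)=(L^{(i,j)}-\rho\mathrm u_j)\mathbf 1_{\{\zeta\le t\}}.$$
The drawing times are almost surely distinct, so
$$B_j(n)-\rho\mathrm u_jn=Z_{\tau_n}.\tag{3.1}$$
Here $\hat\mu=\hat GA^\top$. Thus (A1)–(A3) hold and $\mu$ is spread out. The function $m$ is continuous, whereas the right-continuous process $Z$ jumps with positive probability. This gives (A4).

We have $\hat f(z)=z^{-1}\mathbb E[e^{-z\zeta}]\,\mathrm w$, where $\mathrm w_i=a_{ji}-\rho\mathrm u_j$. The vector $\mathrm w$ is orthogonal to $\mathrm u$. The hyperplane $\mathrm u^\perp$ is invariant under $A^\top$, and the restriction has as its eigenvalues those of $A$ other than $\rho$. So every pole of $\hat m$ solves $\rho'\hat G(z)=1$ for some eigenvalue $\rho'\ne\rho$. This proves Theorem 1.3 ii).

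**Lemma 3.1.** *For the urn, under each $\mathbb P_i$, the law of $W$ conditioned on $\mathcal S$ is absolutely continuous. In particular, $W>0$ almost surely on $\mathcal S$.*

*Proof.* Let $x_i$ be the mass of the singular part of the law of $W$ under $\mathbb P_i$, including the atom at $0$. We have $W=e^{-\alpha X}W'$, where $W'$ is the sum of the martingale limits of the children and is independent of $X$. Since $\mathbb E_iW>0$, (U2) gives $x_i<1$.

A convolution with an absolutely continuous factor is absolutely continuous. Hence $x\le F(x)$, where $F$ is the offspring generating function. The iterates of $F$ converge on $[0,1)^J$ to the vector of extinction probabilities, so $x_i\le\mathbb P_i(\mathcal S^c)$. As $W=0$ on $\mathcal S^c$, the claim follows. ∎

## 4 Proofs of the main results

The argument has five steps.

- Lemma 4.1 bounds the remainder $g$ by a power of $T$.
- Lemmas 4.2–4.4 turn this bound into Theorem 1.1.
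- Lemma 4.5 and Proposition 4.6 show that the variance varies slowly, which gives Theorem 1.2.
- Proposition 4.7 and Lemma 4.8 replace $\tau_n$ by a time determined by the first generations.
- Lemmas 4.9 and 4.10 control the errors, which gives Theorem 1.3.

### 4.1 Leading asymptotic terms

**Lemma 4.1.** *Let $a\in[\vartheta_2+1/T,\alpha]$, $q\in[2,\infty)$, $q'=q/(q-1)$ and $\eta>0$. Let $y$ vanish on $(-\infty,0)$ and be $O(e^{\sigma t})$ for every $\sigma>\alpha$. Suppose that $D\hat y$ extends holomorphically to $\operatorname{Re}z>a-1/T$, with*
$$\Theta=\sup_{a-1/T<\sigma\le\alpha+2}\big\|(1+|\theta|)^\eta(D\hat y)(\sigma+\mathrm i\theta)\big\|_{L^{q'}(d\theta)}<\infty.$$
*Then $y^*(t)=y(t)-\sum_{\lambda\in\Lambda_T(a)}\operatorname{Res}_{z=\lambda}e^{zt}\hat y(z)$ satisfies*
$$\|y^*\|_{L^q[s-1,s]}\le C_{q,\eta}\,\Theta\,T^Ne^{as+|s|/(2T)}\qquad\text{for all }s\le4T.$$

*Proof.* Put $\varepsilon=1/(4NT)$ and $Q=[a,\alpha+1]+\mathrm i[-e^{T^2},e^{T^2}]$. Add to $Q$ the open $\varepsilon$-discs around the roots in $\Lambda_T(a)$, and remove those around all other roots. Discs belonging to different clusters are disjoint. Let $\omega$ be the indicator of the resulting set, convolved with a standard mollifier of radius $\varepsilon/2$. Then:

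- $|\nabla\omega|\le CT$;
- within distance $\varepsilon/2$ of a root $\lambda$, we have $\omega=1$ if $\lambda\in\Lambda_T(a)$, and $\omega=0$ otherwise;
- $\omega=\mathbf 1_Q$ at distance at least $1/(2T)$ from $\partial Q$.

Write $z=\sigma+\mathrm i\theta$. By the Cauchy–Pompeiu formula,
$$\sum_{\lambda\in\Lambda_T(a)}\operatorname*{Res}_{z=\lambda}e^{zt}\hat y(z)=-\frac1\pi\iint e^{zt}\hat y(z)\,\bar\partial\omega(z)\,d\theta\,d\sigma.\tag{4.1}$$
Let $\omega_0$ be the same mollification of $\mathbf 1_{\{\sigma\le\alpha+1\}}$. It depends only on $\sigma$, and $\int\bar\partial\omega_0\,d\sigma=-1/2$. By Fourier inversion, replacing $\omega$ with $\omega_0$ on the right of (4.1) gives $y(t)$ for almost every $t$. Thus, almost everywhere,
$$y^*(t)=\frac1\pi\int e^{\sigma t}\Big[\int e^{\mathrm i\theta t}\hat y(z)\,\bar\partial(\omega-\omega_0)(z)\,d\theta\Big]d\sigma,\tag{4.2}$$
where the bracket is the Fourier transform of an $L^{q'}$ function.

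Only $\sigma\in[a-1/(2T),\alpha+2]$ contributes. On the support of the integrand, $|1/D|\le CT^N$ by Lemma 2.1. By the Hausdorff–Young inequality, the bracket has $L^q(dt)$ norm at most $C\Theta T^{N+1}$. The range $|\sigma-a|\le1/(2T)$ has length $1/T$, so its contribution obeys the asserted bound.

For $\sigma>a+1/(2T)$, the integrand vanishes unless $|\theta|\ge e^{T^2}-1$. This gains a factor $Ce^{-\eta T^2}$, while $e^{\sigma t}\le e^{at+CT}$ for $t\le4T$. The contribution of this range therefore obeys the bound too. ∎

By (A3), $D\hat m=\operatorname{adj}(I-\hat\mu)\hat f=O(1/|z|)$. The lemma thus applies to $y=m$ with $\eta<1/q$. With $a=\alpha/2+1/T$, it gives, together with Minkowski's inequality,
$$\|\tilde g\|_{L^p[s-1,s]}\le CT^Ne^{s/(2T)},\qquad\|\tilde\chi^i\|_{L^p[s-1,s]}\le CY^iT^Ne^{s/(2T)}\qquad(s\le4T).\tag{4.3}$$
These bounds and Lemma B.1 yield
$$V(4T)+\int_{-\infty}^{4T}\big(b_i(t)+\mathbb E_i|\tilde R_t|^p\big)dt\le T^C.\tag{4.4}$$
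Finally, $m$ vanishes on the negative half-line. Taking absolute values in (4.1) therefore gives
$$|\tilde g(t)|\le CT^{N+3}\qquad(t<0).\tag{4.5}$$

### 4.2 The limit theorem for $R$

**Lemma 4.2.** *There is $K$ such that $b(t)\ge T^{-K}$ and $V(t)\ge c$ for all $t\ge T/2$.*

*Proof.* Let $\kappa$ be the signed measure with Laplace transform $D$. Then $\int e^{-\vartheta x}|\kappa|(dx)<\infty$. Since $D\hat m$ is holomorphic, $\kappa*h_\lambda=0$. Hence
$$\psi:=\kappa*\chi=\kappa*(\varphi-f+\xi^\circ*m)$$
does not depend on $T$. It is right-continuous, both pathwise and in $L^2$.

If $\psi$ vanished identically, then so would $\varphi-f+\xi^\circ*m$, by taking Laplace transforms. This contradicts (A4). So there are a type $j$ and a bounded interval $I$ of positive length such that
$$c\le\big(\mathbb E|\tilde\psi^j(s)|^2\big)^{1/2}\le C\int v_j(s-x)^{1/2}e^{-\alpha x/2}|\kappa|(dx)\qquad(s\in I).\tag{4.6}$$
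Taking the $L^2(I)$ norm gives $V(\sup I)\ge c$.

By (4.5), the part $x>C_1\log T$ of the integral in (4.6) tends to $0$ if $C_1$ is large. Also $|\kappa|([0,C_1\log T])\le T^C$. With $\kappa_\alpha(dx)=e^{-\alpha x}|\kappa|(dx)$, the Cauchy–Schwarz inequality therefore gives
$$\kappa_\alpha*v_j\ge T^{-C}\qquad\text{on }I.$$

Let $\Pi\ne0$ be the convolution of the entries of $e^{-\alpha x}\mu(dx)$ along a closed walk from $j$ that visits all types. Expanding the determinant bounds $\kappa_\alpha$ by a finite sum of such convolutions along families of disjoint cycles. Each family can be spliced into the closed walk. Thus $\Pi*\kappa_\alpha$ is bounded by a finite sum of measures $\mathbb P_j(I_n=j,S_n\in\cdot)$, and so $U_{i_0j}*\Pi*\kappa_\alpha\le CU_{i_0j}$. Consequently
$$b(t)\ge cT^{-C}(U_{i_0j}*\Pi)(t-I),$$
and Blackwell's theorem finishes the proof. ∎

For the rest of Section 4 put $k=\lceil\log^2T\rceil$. Split the sum (2.5) by generation as $R_t=R_t^{<k}+R_t^{\ge k}$. By (2.3),
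$$\mathbb E|\tilde R^{<k}_t|^2=b(t)-\mathbb Eb_{I_k}(t-S_k).\tag{4.7}$$
Given $\mathcal F_k$, the variable $\tilde R_t^{\ge k}$ is a sum of independent centered terms, one for each individual of generation $k$. Their variances add up to
$$Q_t=\sum_{|u|=k}w_ub_{i(u)}(t-S(u)).$$
Let $P_t$ be the sum of their conditional $p$th absolute moments. By (4.4) and (2.2),
$$\int_{-\infty}^{4T}\mathbb EP_t\,dt\le T^C\,\mathbb E\sum_{|u|=k}e^{-p\alpha S(u)/2}\le T^Ce^{-ck},\tag{4.8}$$
which decays faster than every power of $T$. Comparing characteristic functions factor by factor, as in Lyapunov's theorem, gives
$$\Big|\mathbb E\big[e^{\mathrm i\theta\tilde R_t^{\ge k}}\,\big|\,\mathcal F_k\big]-e^{-\theta^2Q_t/2}\Big|\le C|\theta|^pP_t.\tag{4.9}$$

**Lemma 4.3.** *The convergence (1.1) holds along any sequence $t\to\infty$ for which*
$$\mathbb EP_t=o\big(b(t)^{p/2}\big)\qquad\text{and}\qquad\mathbb E\big|b_{I_k}(t-S_k)-b(t)\big|=o(b(t)).$$

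*Proof.* By (4.7), $\tilde R_t^{<k}/\sqrt{b(t)}\to0$ in $L^2$. By (2.1), $Q_t/b(t)-W_k\to0$ in $L^1$. By (4.9), the conditional characteristic function of $\tilde R^{\ge k}_t/\sqrt{b(t)}$ given $\mathcal F_k$ therefore tends to $e^{-\theta^2W/2}$ in $L^1$. Since $k\to\infty$, this proves stable convergence. ∎

The second condition of Lemma 4.3 holds at most times.

**Lemma 4.4.** *For all $t\le4T$ outside a set of measure $O(\log^5T)$,*
$$\mathbb E\big|b_{I_k}(t-S_k)-b(t)\big|\le\frac{2\,(b(t)+e^{-k})}{\sqrt{\log T}}.$$

*Proof.* Put $F_i(t)=\log(1+e^kb_i(t))$. Under $\mathbb P_i$, define
$$\Gamma=\frac{e^{-k}+b_{I_k}(t-S_k)}{e^{-k}+b_i(t)},\qquad\Delta_i(t)=-\mathbb E_i\log\Gamma=F_i(t)-\mathbb E_iF_{I_k}(t-S_k).$$
By (2.3), $\mathbb E_i\Gamma\le1$. Since $\log x\le2(\sqrt x-1)$,
$$0\le\mathbb E_i(\sqrt\Gamma-1)^2\le2-2\,\mathbb E_i\sqrt\Gamma\le\Delta_i(t).$$
The Cauchy–Schwarz inequality then gives $\mathbb E_i|\Gamma-1|\le2\sqrt{\Delta_i(t)}$.

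The functions $F_i$ are integrable on $(-\infty,4T]$ by (4.4). As $\pi$ is stationary, only a boundary term survives integration:
$$\sum_i\pi_i\int_{-\infty}^{4T}\Delta_i(t)\,dt=\mathbb E_\pi\int_{4T-S_k}^{4T}F_{I_k}(t)\,dt.$$
By Jensen's inequality and (4.4), the inner integral on the right is at most
$$S_k\log(1+e^kT^C/S_k)\le1+S_k\log(1+e^kT^C).$$
Since $\mathbb E_\pi S_k=\beta k$, we obtain $\int_{-\infty}^{4T}\Delta_{i_0}\le Ck^2$. Hence $\Delta_{i_0}\le1/\log T$ outside a set of measure $Ck^2\log T$. ∎

*Proof of Theorem 1.1.* Take $K$ large. From each dyadic block $[T,2T)$, remove the exceptional set of Lemma 4.4 and the times at which $b(t)>T^K$ or $\mathbb EP_t>T^{-pK}$. By (4.4) and (4.8), the removed set has measure $O(\log^5T)$. Summing over blocks gives the bound $O(\log^6t)$.

At the remaining times, Lemma 4.2 gives $e^{-k}\le T^{-K}\le b(t)\le T^K$. Both conditions of Lemma 4.3 therefore hold. ∎

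### 4.3 Properties of the variance

The next lemma shows that $g$ cannot concentrate its mass on the last unit of time. The idea is to predict $g$ from its past by a filter that removes all roots near the critical line.

**Lemma 4.5.** *Let $\nu$ be a row vector of signed measures on $[0,\infty)$ with $|\nu|_\vartheta:=\sum_j\int e^{-\vartheta x}|\nu_j|(dx)<\infty$. For $s\in[T/2,4T]$,*
$$\|\nu*g\|_s^2-\|\nu*g\|_{s-1}^2\le CT^{-1/2}\big(\|\nu*g\|_s^2+|\nu|_\vartheta^2\big).$$
*Consequently,*
$$V(s)-V(s-1)\le CT^{-1/2}V(s).\tag{4.10}$$

*Proof.* Put $\delta=T^{-1/2}$ and
$$M(z)=\prod_\lambda\Big(1-\frac{\delta}{(z-\lambda+\delta)(z-\lambda+1)}\Big).$$
The product runs, with multiplicity, over the roots with $|\operatorname{Re}\lambda-\alpha/2|\le\delta/2$ and $|\operatorname{Im}\lambda|\le e^{T^2}+1$. Each factor vanishes at its $\lambda$.

For $\operatorname{Re}z\ge\alpha/2-\delta/4$, the fraction has modulus at most $C\delta/((\delta+d_\lambda)(1+d_\lambda))$, where $d_\lambda=|\operatorname{Im}(z-\lambda)|$. By Lemma 2.1, in this half-plane
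$$|M|\le C,\qquad|1-M|\le C\delta+C\sum_{d_\lambda\le1}\frac\delta{\delta+d_\lambda}.$$
Therefore
$$\sup_x\int_{x-1}^{x+1}|1-M(\alpha/2+\mathrm i\theta)|^2d\theta\le C\delta.\tag{4.11}$$
The rational function $1-M$ vanishes at infinity and has its poles in $\operatorname{Re}z\le\alpha/2-\delta/2$. It is thus the Laplace transform of a function $\Psi$ on $[0,\infty)$ with $\tilde\Psi\in L^1$.

Apply Lemma 4.1 to $m-\Psi*m$, whose transform is $M\hat m$, with $a=\alpha/2-\delta/8$ and $q=2$. The factor $M$ cancels the poles at all roots in $\Lambda_T(a)\setminus\Lambda_T$. At $\lambda\in\Lambda_T$ the residue is $h_\lambda-\Psi*h_\lambda$. We get
$$\|g-\Psi*g\|_{L^2[x-1,x]}\le CT^Ne^{(\alpha/2-\delta/8)x+|x|/(2T)}\qquad(x\le4T).$$
Let $y=\nu*g$. For large $T$ we have $\delta/8+1/(2T)<\alpha/2-\vartheta$. Convolving with $\nu$ thus gives, for $s\in[T/2,4T]$,
$$\|\tilde y-\tilde\Psi*\tilde y\|_{L^2[s-1,s]}\le C|\nu|_\vartheta T^Ne^{-\sqrt T/16}.\tag{4.12}$$

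On $[s-1,s]$ we have $\tilde\Psi*\tilde y=\tilde\Psi*y_0$, where $y_0=\tilde y\mathbf 1_{(-\infty,s]}$. Choose a function $\varpi$ with $|\varpi|\ge1$ on $[s-1,s]$ whose Fourier transform is supported in $[-1,1]$ and bounded by an absolute constant. Write $\mathscr F$ for the Fourier transform. By the Cauchy–Schwarz inequality and (4.11),
$$\big|\mathscr F[\varpi\cdot(\tilde\Psi*y_0)](x)\big|^2\le C\delta\int_{x-1}^{x+1}|\mathscr Fy_0|^2.$$
Integration in $x$ gives $\|\tilde\Psi*y_0\|^2_{L^2[s-1,s]}\le C\delta\|y\|_s^2$. Together with (4.12), this proves the first claim.

For (4.10), apply the first claim to the rows of $\xi^\circ$ and take expectations. The terms coming from $\varphi-f$ decay exponentially in $L^2$ after normalization, and additive constants are absorbed because $V(s)\ge c$. ∎

**Proposition 4.6.** *In cases i) and ii) of Theorem 1.2, uniformly for $s\in[T,3T]$,*
$$\int_{s-1}^s\Big(|b(t)-V(s)|+\mathbb E\big|b_{I_k}(t-S_k)-V(s)\big|\Big)dt=o(V(s)).$$
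*In case ii), moreover, $V(s)\to\sigma_\infty^2\in(0,\infty)$ uniformly in this range.*

*Proof.* We first show that, for each type $i$ and uniformly for $s\in[2T/3,3T]$,
$$\int_{s-1}^s|b_i(t)-V(s)|\,dt=o(V(s)).\tag{4.13}$$
By (4.10), $V(s-T^{1/4})\sim V(s)$.

*Case i).* Let $\bar U_{ij}$ be $U_{ij}$ minus $\pi_j/\beta$ times Lebesgue measure on $[0,\infty)$. Then $b_i-V=\sum_j\bar U_{ij}*v_j$. By Stone's theorem, $|\bar U_{ij}|([x-1,x])$ is bounded and tends to $0$. Hence
$$\int_{s-1}^s|b_i-V|\le\sum_j\int_{-\infty}^sv_j(y)\,|\bar U_{ij}|([s-1-y,s-y])\,dy\le C\big(V(s)-V(s-T^{1/4})\big)+o(V(s)).$$
This proves (4.13).

*Case ii).* By Lemma 2.1, $\hat m=O(1/|z|)$ in a fixed strip around the critical line. All vertical lines in this strip give the same inverse Laplace transform $g_\infty$, and $\tilde g_\infty\in L^2$.

In the proof of Lemma 4.1, with $a=\alpha/2+1/T$, let $\omega_1$ be the mollification of $\mathbf 1_{\{\sigma\ge a\}}$. Then $g-g_\infty$ is given by (4.2) with $\omega-\omega_0-\omega_1$ in place of $\omega-\omega_0$. The integrand now vanishes for $|\theta|<e^{T^2}-1$. The last step of that proof therefore shows that $\|g-g_\infty\|_{4T}\to0$.

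Define $v_j^\infty$ using $g_\infty$ in place of $g$. Then $\int_{-\infty}^{4T}|v_j-v_j^\infty|\to0$, and Plancherel's theorem gives $\beta^{-1}\sum_j\pi_j\int v_j^\infty=\sigma_\infty^2<\infty$. Thus $V(s)\to\sigma_\infty^2$, and the limit is positive by Lemma 4.2. Convolution with $U_{ij}$ is bounded from $L^1(-\infty,s]$ to $L^1[s-1,s]$, uniformly in $s$. Approximating $v_j^\infty$ by step functions and using Blackwell's theorem gives (4.13).

In both cases, on $\{S_k\le T^{1/4}\}$ we now apply (4.13) at $s-S_k$. The complementary event has probability at most $C^ke^{-(\alpha-\vartheta)T^{1/4}}$, so its contribution is negligible by (4.4). ∎

*Proof of Theorem 1.2 i) and ii).* Apply Markov's inequality to Proposition 4.6 and to (4.8) on each unit interval. Outside a thin set, $b(t)\sim V(t)$ and both conditions of Lemma 4.3 hold. ∎

### 4.4 Localization of the drawing times

We return to the urn, and write $\mathbb P^{\mathcal S}=\mathbb P(\cdot\mid\mathcal S)$.

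**Proposition 4.7.** *There is $c_0>0$ such that, with $t_n=\alpha^{-1}\log(n/(c_0W))$, we have $\tau_n=t_n+O(n^{-c})$ almost surely on $\mathcal S$.*

*Proof.* Every root satisfies $|\hat G(z)|\ge1/\rho=\hat G(\alpha)$. By (U2) and the Riemann–Lebesgue lemma, $\sup_{|\theta|\ge\theta_0}|\hat G(\alpha+\mathrm i\theta)|<\hat G(\alpha)$ for each $\theta_0>0$. Since $\hat G$ is uniformly continuous, there is $\epsilon\in(0,\alpha/4)$ such that $\alpha$ is the only root in $\operatorname{Re}z\ge\alpha-2\epsilon$. The pole of $(I-\hat\mu)^{-1}$ at $\alpha$ is simple, with residue $rl/\beta$.

The number $\mathsf N(t)$ of draws up to time $t$ is the process counted with $\mathbf 1_{\{\zeta\le t\}}$. Apply Lemma 4.1 to its mean, with $a=\alpha-\epsilon$ and $T=\max(|s|,T_0)$ for a large constant $T_0$. For some $c_0>0$, the mean differs from $c_0re^{\alpha t}$ by at most $C(1+|s|)^Ne^{(\alpha-\epsilon)s}$ in $L^2[s-1,s]$, for every real $s$. The representation (2.5), with only the root $\alpha$ subtracted, and (2.4) then give
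$$\mathbb E\int_{s-1}^s|e^{-\alpha t}\mathsf N(t)-c_0W|^2dt\le Cs^{2N}e^{-2\epsilon s}\qquad(s\ge1).$$
By the Borel–Cantelli lemma, the integral is almost surely $O(e^{-\epsilon s})$.

Since $\mathsf N$ is increasing, a small deviation of size $x$ at one time forces a deviation of size $x/2$ on an adjacent interval of length $cx/(1+W)$. Hence $e^{-\alpha t}\mathsf N(t)=c_0W+O(e^{-\epsilon t/3})$ almost surely. Now put $t=\tau_n$. ∎

From here on, $T=(\log n)/(2\alpha)$ and $\delta=T^{-K_1}$, where $K_1$ is a large constant fixed in Lemma 4.10. Let $\mathsf U$ be uniform on $[0,1]$ and independent of the process. On $\{W_k>0\}$, define
$$\hat t=\alpha^{-1}\log\frac{n}{c_0W_k}-\delta\mathsf U.$$
Since $(W-W_k)/\delta\to0$ in $L^2$, Proposition 4.7 gives
$$\mathbb P^{\mathcal S}(\hat t\le\tau_n\le\hat t+2\delta)\to1.\tag{4.14}$$

Call jointly measurable random functions $F_n$ *negligible* if $F_n(2T+\cdot)\to0$ in $\mathbb P\otimes\operatorname{Leb}$ measure on bounded intervals. The next lemma explains why the urn does not see exceptional times. For $|u|=\ell$, let $\mathcal G_u$ be generated by $\mathcal F_\ell$ and the lives in the subtree of $u$.

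**Lemma 4.8.** *Let $F_n$ be random functions determined by the process. Suppose that, for each fixed $\ell$ and all large $n$, we have $|F_n|\le\sum_{|u|=\ell}F_{n,u}$ on $\mathcal S$, where each $F_{n,u}$ is negligible and $\mathcal G_u$-measurable. Then $F_n(\hat t)\to0$ in $\mathbb P^{\mathcal S}$-probability.*

*Proof.* Given the process, the laws of $\hat t$ and $t^*=t_n-\delta\mathsf U$ are at total variation distance at most $|\log(W/W_k)|/(\alpha\delta)$. This tends to $0$ in $\mathbb P^{\mathcal S}$-probability, so we may work with
$$t^*=2T+x_W-\delta\mathsf U,\qquad x_W=-\alpha^{-1}\log(c_0W).$$

Fix $u$ with $|u|=\ell$, and restrict to the event that some other individual of generation $\ell$ has infinitely many descendants. By Lemma 3.1, on this event the joint law of the data in $\mathcal G_u$ and of $x_W$ is absolutely continuous with respect to $\mathbb P|_{\mathcal G_u}\otimes\operatorname{Leb}$. This law does not depend on $n$. Hence $F_{n,u}(t^*)\to0$ in probability on this event.

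Generation $\ell$ is finite. So $F_n(t^*)\to0$ in probability on the event that at least two of its members have infinitely many descendants. These events increase to $\mathcal S$ almost surely. Indeed, $W>0$ on $\mathcal S$, whereas the largest contribution to $W$ of a single subtree rooted in generation $\ell$ tends to $0$ in $L^2$ by (2.2). ∎

### 4.5 Limit theorems for $B_j$

Put
$$\mathcal X_t=Z_t-\sum_{\lambda\in\Lambda_T}H_\lambda(t)=R_t+g_{i_0}(t).$$
By (3.1), the numerator in Theorem 1.3 is $\mathcal X_{\tau_n}$.

**Lemma 4.9.** *Uniformly for $s\in[T,3T]$, we have $V(s)\asymp1+\|g\|_s^2$ and $\int_{s-1}^s|\tilde g|^2=o(V(s))$.*

*Proof.* The bound $V(s)\le C(1+\|g\|_s^2)$ follows from (2.5). For the converse, let $y=A^\top g$. Then $g=f+G*y$, and
$$\mathbb E[\chi^i(t)\mid X]=y_i(t-X)-G*y_i(t)+O(\mathbf 1_{\{t\ge0\}}).$$
Taking norms gives, for each fixed $x_0$,
$$\mathbb E[e^{-\alpha X};X\le x_0]^{1/2}\,\|y_i\|_{s-x_0}\le C\sqrt{V(s)}+\hat G(\alpha/2)\|y_i\|_s.$$
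Since $X$ is not constant, $\hat G(\alpha/2)^2<\hat G(\alpha)$. So the coefficient on the left exceeds $\hat G(\alpha/2)$ if $x_0$ is large. By Lemma 4.5,
$$\|y_i\|_{s-x_0}^2\ge\|y_i\|_s^2-o(1+\|y_i\|_s^2).$$
It follows that $\|y_i\|_s^2\le CV(s)$, and hence $\|g\|_s^2\le CV(s)$. The last assertion follows from Lemma 4.5 applied to the coordinates of $g$. ∎

**Lemma 4.10.** *If $K_1$ is large enough, then $n^{-1/2}\sup_{0\le x\le2\delta}|\mathcal X_{\hat t+x}-\mathcal X_{\hat t}|\to0$ in $\mathbb P^{\mathcal S}$-probability.*

*Proof.* Let $Z^f_t=\sum_uf_{i(u)}(t-S(u))$. Write $\mathcal X=\mathcal X'+\mathcal X''$, where
$$\mathcal X'=Z-Z^f=Z^{\varphi-f},\qquad\mathcal X''=Z^f-\sum_{\lambda\in\Lambda_T}H_\lambda=g_{i_0}+Z^{\xi^\circ*g}.$$
The process $\mathcal X''$ has continuous paths.

*Increments.* We claim that there is $\eta>0$ such that, for $0<x\le1$ and $s=2T+O(1)$,
$$\int_{s-1}^s\mathbb E|\mathcal X'_{t+x}-\mathcal X'_t|^2dt\le Cnx,\qquad\int_{s-1}^s\mathbb E|\mathcal X''_{t+x}-\mathcal X''_t|^2dt\le T^Cnx^{1+\eta}.\tag{4.15}$$
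The first bound follows from (2.4), since $e^{\alpha s}\asymp n$.

For the second, let $\epsilon\in(0,1]$ be a Hölder exponent in (U2). Uniformly for $\sigma\in[\alpha/2,\alpha+2]$, the increments of $e^{-\sigma t}f(t)$ over a step $x$ are $O(x)$ in $L^1$ and $O(x^\epsilon)$ in $L^\infty$. Their squared $L^2$ norm is therefore $O(x^{1+\epsilon})$. With $\eta=\epsilon/4$, Plancherel's theorem on dyadic frequency ranges gives
$$\int(1+|\theta|)^{1+3\eta}|\hat f(\sigma+\mathrm i\theta)|^2d\theta\le C.$$
Also $|1-e^{-zx}|^2\le C(x|z|)^{1+\eta}$. So Lemma 4.1 applies to $m-m(\cdot-x)$ with $q=2$ and $\Theta^2\le Cx^{1+\eta}$. It gives $\|g-g(\cdot-x)\|_{4T}^2\le T^Cx^{1+\eta}$, and (2.4) yields the second bound.

*Chaining.* Put $\delta_d=2^{1-d}\delta$ and
$$O_d(y,t)=\Big(\sum_{0\le i<2^d}|y(t+(i+1)\delta_d)-y(t+i\delta_d)|^2\Big)^{1/2}.$$
Then $\sup_{0\le x\le2\delta}|\mathcal X_{t+x}-\mathcal X_t|$ is at most
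$$\sum_{0\le d\le T^2}O_d(\mathcal X',t)+\sum_{d\ge0}O_d(\mathcal X'',t)\tag{4.16}$$
plus the largest oscillation of $\mathcal X'$ on a subinterval of $[t,t+2\delta]$ of length $\delta'=\delta_{\lfloor T^2\rfloor}$.

By (4.15), the norm of (4.16) in $L^2([s-1,s]\times\mathbb P)$ is at most $T^C\sqrt{n\delta}$, with $C$ independent of $K_1$. This is $o(\sqrt n)$ if $K_1$ is large. Each $O_d$ is a seminorm. By orthogonality, (4.15) also holds for the deterministic term, for the sum over generations below $\ell$, and for the sum over any one subtree. Lemma 4.8 therefore shows that (4.16) is $o(\sqrt n)$ in probability at $t=\hat t$.

*The finest scale.* With probability tending to $1$, at most $n^2$ balls enter before time $3T$. Reveal the lives of the first $n^2$ balls in order of entry. By (U2), the probability that two of their drawing times are within $\delta'$ of each other is at most $Cn^4\delta'^{\epsilon}\to0$. The oscillation of $Z^f$ over a length $\delta'$ is at most $Cn^2\delta'^{\epsilon}\to0$.

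It remains to bound one jump of $Z$. The expected number of balls entering before $2T+O(1)$ is $O(n)$, so by (U1) the largest jump before that time is $o(\sqrt n)$ in probability. Since $\hat t-2T$ is tight under $\mathbb P^{\mathcal S}$, the proof is complete. ∎

*Proof of Theorem 1.3 i).* Put $V_n=V(2T)$ and $s_n^2=V_n/c_0$. The bounds on $s_n$ follow from Lemma 4.2 and (4.4). By (4.10), $V(2T+O(1))\sim V_n$. Consider the four functions
$$\frac{\tilde g_{i_0}(t)}{\sqrt{V_n}},\qquad\frac{\tilde R_t^{<k}}{\sqrt{V_n}},\qquad\sum_{|u|=k}w_u\Big|\frac{b_{i(u)}(t-S(u))}{V_n}-1\Big|,\qquad P_t.$$
The first is negligible by Lemma 4.9. The second and third are negligible by Proposition 4.6, together with (4.7) and (2.1). The fourth is negligible by (4.8).

Each function splits as Lemma 4.8 requires: the first is deterministic, the second is an orthogonal sum, and the last two are sums of nonnegative terms. So all four tend to $0$ in $\mathbb P^{\mathcal S}$-probability at $t=\hat t$.

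We have $e^{\alpha\hat t}=(1+o(1))\,n/(c_0W_k)$. Using also (4.14) and Lemma 4.10, we obtain, in $\mathbb P^{\mathcal S}$-probability,
$$\frac{\mathcal X_{\tau_n}}{s_n\sqrt n}-\frac{(1+o(1))\tilde R^{\ge k}_{\hat t}}{\sqrt{W_kV_n}}\to0,\qquad\frac{Q_{\hat t}}{W_kV_n}\to1,\qquad\frac{P_{\hat t}}{(W_kV_n)^{p/2}}\to0.$$
The time $\hat t$ is determined by $\mathcal F_k$ and $\mathsf U$. Hence (4.9) applies at $t=\hat t$, conditionally on $\mathcal F_k$ and $\mathsf U$, on the event $\{W_k>0\}$. This event differs from $\mathcal S$ by a set of probability tending to $0$. The characteristic function of $\mathcal X_{\tau_n}/(s_n\sqrt n)$ under $\mathbb P^{\mathcal S}$ therefore tends to $e^{-\theta^2/2}$. ∎

## Appendix A

**Two examples.** There are two types. At age $X$, each individual has two children of the other type. Thus $A$ has eigenvalues $\pm2$. Let $d\in\{1/2,1\}$. By the intermediate value theorem, there is $\alpha\in(0,\log4)$ with
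$$e^{-\alpha/2}+(2-e^{\alpha/2})(1+\alpha)^{-d}=1.$$
Put $p_0=e^{\alpha/2}/2$. Let $X=1$ with probability $p_0$, and otherwise let $X$ be gamma distributed with shape $d$ and rate $1$. Then $2\hat G(\alpha)=1$, and
$$1+2\hat G(z)=e^{\alpha/2-z}+\Phi(z),\qquad\Phi(z)=1+2(1-p_0)(1+z)^{-d}.$$
Since $\operatorname{Re}\Phi>1$, the function $1+2\hat G$ has no zero in $\operatorname{Re}z\ge\alpha/2$.

For $z=\alpha/2+\sigma+\mathrm i\theta$ with $0\le\sigma\le1$,
$$|1+2\hat G(z)|\asymp\sigma+(|\Phi(z)|-1)+\operatorname{dist}\big(\theta+\arg\Phi(z),\pi+2\pi\mathbb Z\big).$$
For $\theta\in[2\pi n,2\pi(n+1)]$ with $n\ge1$, we have $|\Phi|-1\asymp\varepsilon_n$. Here $\varepsilon_n=n^{-2}$ if $d=1$, and $\varepsilon_n=n^{-1/2}$ if $d=1/2$. The derivative of $\arg\Phi$ in $\theta$ tends to $0$. So, for fixed $x\in(1,2]$,
$$\int_{2\pi n}^{2\pi(n+1)}|1+2\hat G(z)|^{-x}d\theta\asymp(\sigma+\varepsilon_n)^{1-x}.\tag{A.1}$$

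*Proof of Theorem 1.3 iii).* Take $d=1$ and $a=1/2-\gamma$. On the exponential branch let $\zeta=X$. On the branch $X=1$, let $\zeta$ have distribution function $x^a$ on $[0,1]$. Then (U1) and (U2) hold, and
$$\hat m_i(z)=\pm\frac{\mathbb Ee^{-z\zeta}}{z(1+2\hat G(z))},\qquad|\mathbb Ee^{-z\zeta}|\asymp|\theta|^{-a}\quad\text{for large }|\theta|.$$
In particular, $g=m$. By Plancherel's theorem and (A.1), as $\sigma\downarrow0$,
$$F(\sigma):=\int_0^\infty e^{-2\sigma t}|\tilde m(t)|^2dt\asymp\sum_{n\ge1}\frac{n^{-2-2a}}{\sigma+n^{-2}}\asymp\sigma^{-\gamma}.$$
For every $x>0$,
$$F(x/s)-e^{-x}F(x/(2s))\le\|m\|_s^2\le e^2F(1/s).$$
Choosing $x$ large gives $\|m\|_s^2\asymp s^\gamma$. By Lemma 4.9, $s_n^2\asymp(\log n)^\gamma$. ∎

*Proof of Theorem 1.2 iii).* Take $d=1/2$, $i_0=1$ and $\varphi^1=-\varphi^2=\mathbf 1_{[0,\infty)}$. Then $m_2=-m_1$ and $\hat m_1(z)=1/(z(1+2\hat G(z)))$. So $g=m$ and $R_t=Z_t-\mathbb EZ_t$.

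By (A.1), the $L^x$ norms of $\hat m_1$ on the lines $\operatorname{Re}z=\alpha/2+\sigma$ are bounded for each $x\in(1,2]$. The Hausdorff–Young inequality and Fatou's lemma give $\tilde m_1\in L^q$ for all $q\in[2,\infty)$. In particular, $v_1=v_2\in L^1$.

We have $\chi^1(t)=-2\big(m_1(t-X)-\mathbb Em_1(t-X)\big)$. On $\{X=1\}$ and for $t\ge0$, the value of $\tilde\chi^1(t)$ is
$$y(t)=e^{-\alpha t/2}\big(1-2m_1(t-1)-m_1(t)\big).$$
Decomposing the variance according to whether $X=1$, and using Hölder's inequality, we get
$$v_1(t)\le Cy(t)^2+C\int_0^\infty\tilde m_1(t-x)^2x^{-1/2}e^{-x}dx\le C(1+y(t)^2).$$
Stone's theorem and (2.3) now give $b(t)\le C(1+\sup_{s\le t}y(s)^2)$.

At an integer $n\ge0$, the function $m_1$ jumps by $(-2p_0)^n=(-1)^ne^{\alpha n/2}$. So at each $n\ge1$, the function $y$ jumps by $(-1)^n(2e^{-\alpha/2}-1)\neq0$. Thus $y$ is locally bounded and does not tend to $0$. Whether or not $y$ is bounded, there is therefore a sequence $t_n\to\infty$ with $y(t_n)^2\ge c\,b(t_n)$.

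Let $X_\varnothing$ be the delay of the ancestor. Then
$$\bigg|\mathbb E\bigg[\frac{R_{t_n}}{\sqrt{\operatorname{Var}R_{t_n}}};X_\varnothing=1\bigg]\bigg|=\frac{p_0|y(t_n)|}{\sqrt{b(t_n)}}\ge c.$$
If (1.1) held along $t_n$, uniform integrability would force the left side to tend to $0$. ∎

## Appendix B

**A higher moment estimate for $Z^\chi$.**

**Lemma B.1.** *Let $\chi$ be a centered characteristic with $\|\tilde\chi^i\|_{L^p[s-1,s]}\le Y^ie^{s/(2T)}$ for all $i$ and all $s\le4T$. Then*
$$\Big(\int_{s-1}^s\mathbb E_i|\tilde Z^\chi_t|^pdt\Big)^{1/p}\le C\sqrt T\,e^{s/(2T)}\qquad(s\le4T).$$

*Proof.* Enumerate the potential individuals so that parents precede their children. The terms of $Z_t^\chi$ are then martingale differences. Burkholder's inequality, followed by Minkowski's inequality in $L^{p/2}(dt)$, gives
$$\begin{aligned}\int_{s-1}^s\mathbb E_i|\tilde Z_t^\chi|^pdt&\le C\,\mathbb E_i\int_{s-1}^s\Big(\sum_ue^{-\alpha S(u)}|\tilde\chi_u(t-S(u))|^2\Big)^{p/2}dt\\&\le Ce^{ps/(2T)}\,\mathbb E_i\Big(\sum_ue^{-(\alpha+1/T)S(u)}Y_u^2\Big)^{p/2}.\end{aligned}$$
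It suffices to show that the last sum has $L^{p/2}$ norm at most $CT$.

Put $M_n=\sum_{|u|=n}e^{-(\alpha+1/T)S(u)}$. For independent centered variables and $1\le q\le2$, we have $\mathbb E|\sum X_i|^q\le2\sum\mathbb E|X_i|^q$ by [3]. Applying this conditionally on $\mathcal F_n$ with $q=p/2$, and using (2.2), we get
$$\Big\|\sum_{|u|=n}e^{-(\alpha+1/T)S(u)}Y_u^2\Big\|_{L^{p/2}}\le C\|M_n\|_{L^{p/2}}+Ce^{-cn}.$$

The variables $M_n\le CW_n$ are bounded in $L^2$. By irreducibility and (A2), $\mathbb P_j(S_J>0)>0$ for every $j$, so $\mathbb E_je^{-S_J/T}\le1-c/T$. By (2.1), it follows that $\mathbb E_iM_n\le Ce^{-cn/T}$. Interpolating between $L^1$ and $L^2$ gives $\|M_n\|_{L^{p/2}}\le Ce^{-cn/T}$. Summation over $n$ completes the proof. ∎
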